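\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\nm}[1]{|#1|_1}
\newcommand{\Lmin}{\underline L}
\newcommand{\Lmax}{\overline L}

\begin{document}

\title[Strict concavity under weight shifts]{A short proof of strict concavity\\ under weight shifts in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Add a constant $b$ to every edge weight of first-passage percolation on $\Z^d$. Krishnan, Rassoul-Agha and Sepp\"al\"ainen proved that the shape function is strictly concave in $b$. They also proved that long geodesics exceed the $\ell^1$ distance by a fixed factor, and that two atoms in the weight distribution create a dense set of corners. We give a short proof of these theorems under their original hypotheses. A single modification of the environment inside an $\ell^1$ ball handles bounded and unbounded weights, with or without atoms. The only facts about first-passage percolation that we take as known are Kesten's estimate on fast paths and the Cox--Durrett theorem.
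\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{First-passage percolation with shifted weights}
First-passage percolation (FPP) is a model of random growth that goes back to Hammersley and Welsh \cite{HW}. The edges of $\Z^d$ carry independent random weights, and the passage time between two vertices is the least total weight of a path that joins them. On a large scale the passage time is described by a deterministic norm, the shape function. The book \cite{ADH} surveys the subject.

Adding $b$ to all weights charges each path $b$ times its number of edges. The shape function in direction $\xi$ is therefore a concave function $\mu_\xi(b)$ of the shift, and its derivative, when it exists, is the asymptotic length of geodesics. This relation was found in \cite{HW} and developed by Smythe and Wierman \cite{SW}, Kesten \cite{K80} and Bates \cite{Bat}. Steele and Zhang \cite{SZ} showed that the derivative can fail to exist for planar Bernoulli weights. Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS} then proved that $\mu_\xi$ is strictly concave, and found corners in all dimensions and directions. Our purpose is to simplify the proofs of their theorems.

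\subsection{Earlier modification arguments}
The difficult step is to show that a geodesic passes many places where a route of different length is nearly or exactly as fast. The known proofs descend from van den Berg and Kesten \cite{BK}: one resamples a typical box crossed by the geodesic so as to force it through a chosen local configuration.

For bounded weights, \cite{KRS} fills the box with a grid that carries rectangular detours, selects a special geodesic, and counts its excursions from the grid. Unbounded weights and an atom at zero need two further constructions. The lower bound on geodesic length then uses a convex duality and a shape theorem for a second model.

Jacquet \cite{J1,J2} proved that geodesics cross any admissible local pattern linearly often, outside an event of exponentially small probability. From this he recovered and strengthened the modification estimates of \cite{KRS}, as well as the bound on geodesic length \cite{J1,J3}. These deductions are short, but they rest on the pattern theorem. Its proof treats bounded and unbounded weights separately, with two successive modifications in the bounded case.

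The closest earlier argument to ours is that of Nakajima \cite{Nak}, who counts geodesics when the weights have an atom. He joins the entry and exit points of the box by one fast path with many copies of a local configuration, slows down the other edges, and rules out excursions from the path. There the number of copies grows with the box, the slow edges are pushed toward the top of the support, and bounded and unbounded weights are again separate cases.

\subsection{The present proof}
We keep the resampling scheme of \cite{BK}, the rectangular detours of \cite{KRS}, and the single fast path of \cite{Nak}. Two changes make the argument short.

First, we work in an $\ell^1$ ball. Two points of its boundary are joined by a shortest lattice path that heads straight into the interior and straight out again. We attach a \emph{bounded} number of detours to this path. Its passage time then exceeds the least conceivable value by a constant, independent of the size of the ball. Geodesics stick to it as soon as the surrounding weights are raised to a fixed level, which need not be near the top of the support.

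Second, we must show that the new geodesic uses a long part of this path. We measure what it can gain from a short part by the oscillation there of the \emph{old} passage time from the origin. The shape theorem controls this oscillation, so no bound on the weights is needed.

The outcome is one statement, Theorem \ref{thm:fork}, which gives strict concavity, the bound on geodesic length, and the corners. It is weaker than Jacquet's theorem, since it concerns one family of patterns and gives only a probability bounded away from zero. We neither use nor reprove the results of \cite{KRS} on restricted path lengths and convex duality.

\subsection{Organization of the paper}
Section \ref{sec:main} states the results. Section \ref{sec:mod} contains the modification argument, and Section \ref{sec:proofs} deduces the theorems from it. Two standard arguments are written out in the appendices: the existence of the shape function for slightly negative weights, and a Peierls estimate.

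\subsection{Notation and conventions}
Distances in $\Z^d$ are taken in the norm $\nm{\cdot}$. Paths are nearest-neighbor paths, and $|\pi|$ is the number of edges of $\pi$. An \emph{$\ell^1$-path} is a path whose length equals the distance between its endpoints. If $\pi$ is self-avoiding, $\pi_{y,y'}$ is its segment between $y$ and $y'$. An edge lies in a set of vertices if both its endpoints do.

\section{The model and the main results}\label{sec:main}

\subsection{Setting}
Let $d\ge2$ and let $\w=(t(e))$ be i.i.d.\ weights on the edges of $\Z^d$. Write $r_0$ for the essential infimum of $t(e)$. We consider only environments whose weights are all at least $r_0$. As in \cite{KRS}, we assume throughout that
\begin{equation}\label{ass}
r_0\ge0,\qquad \P\{t(e)=r_0\}<p_c,\qquad \E\bigl[\min(t_1,\dots,t_{2d})^d\bigr]<\infty,
\end{equation}
where $p_c$ is the bond percolation threshold of $\Z^d$ and the $t_i$ are independent copies of $t(e)$.

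Let $T(\pi)$ be the sum of the weights along $\pi$, and let $T_{x,y}$ be the infimum of $T(\pi)$ over self-avoiding paths from $x$ to $y$. A \emph{geodesic} is a self-avoiding path that attains the infimum. The least and greatest lengths of a geodesic are $\Lmin_{x,y}$ and $\Lmax_{x,y}$. When the weights are nonnegative, every segment of a geodesic is fastest among all paths with the same endpoints. A superscript $(b)$ refers to the weights $t(e)+b$. These satisfy \eqref{ass} whenever $b\ge-r_0$.

We use two classical results about nonnegative i.i.d.\ weights.

\smallskip
\emph{Kesten's estimate} (\cite[Proposition 5.8]{K86}, \cite[Lemma 4.5]{ADH}). If $\P\{t(e)=0\}<p_c$, there is an $\e_0>0$ with the following property. The probability that some self-avoiding path from $0$ has at least $n$ edges and passage time at most $\e_0n$ decays exponentially in $n$.

Apply this to the weights $t(e)-r_0$ and fix any such $\e_0$, for instance the one used in \cite{KRS}. Summing over lengths shows that
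\[
R_w=\sup\{|\pi|:\ \pi\text{ is self-avoiding, starts at }w,\text{ and }T(\pi)\le(r_0+\e_0)|\pi|\}
\]
has an exponential tail. In particular, almost surely, geodesics exist and $\Lmax^{(b)}_{x,y}<\infty$ for all $x,y$ and all $b>-r_0-\e_0$.

\smallskip
\emph{The Cox--Durrett theorem} (\cite{CD}, \cite[Lemma 2.3 and Section 2.3]{ADH}). Under the moment bound in \eqref{ass}, $\E[T_{0,x}^d]<\infty$ for all $x$. Moreover there is a deterministic seminorm $\mu$ such that almost surely $T_{0,x}=\mu(x)+o(\nm x)$ as $\nm x\to\infty$.

Fix $M>\max_{\nm\xi=1}\mu(\xi)$. Then the identically distributed variables
\[
K_w=\sup_{y\in\Z^d}\bigl(T_{w,y}-M\nm{y-w}\bigr)
\]
are almost surely finite.

\smallskip
The next proposition defines the function we study. For a fixed $b\ge-r_0$ it is the Cox--Durrett theorem. The rest is proved in Appendix \ref{app:neg}.

\begin{proposition}\label{prop:lim}
There are deterministic numbers $\mu_\xi(b)\in[0,\infty)$ such that, almost surely, $n^{-1}T^{(b)}_{0,x_n}\to\mu_\xi(b)$ for all $b>-r_0-\e_0$, all $\xi\in\R^d$, and all sequences in $\Z^d$ with $x_n/n\to\xi$.
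\end{proposition}

\subsection{Strict concavity and geodesic length}
The main theorem is \cite[Theorem 2.2]{KRS}.

\begin{theorem}\label{thm:conc}
Assume \eqref{ass} and let $\xi\ne0$.
\begin{enumerate}
\item[(i)] On $(-r_0-\e_0,\infty)$ the function $\mu_\xi$ is continuous, strictly increasing and concave.
\item[(ii)] If $-r_0\le a<b$, then $\mu_\xi'(a+)>\mu_\xi'(b-)$. If $-r_0-\e_0<b<-r_0$, then $\mu_\xi'(b+)>\mu_\xi'((-r_0)+)$.
\end{enumerate}
\end{theorem}

The consequences for geodesic length are \cite[Theorems 2.3 and 2.5]{KRS}.

\begin{theorem}\label{thm:length}
Assume \eqref{ass}.
\begin{enumerate}
\item[(i)] There is a nonincreasing function $D(b)>0$ such that, almost surely, for all $b>-r_0-\e_0$ and all $x_n/n\to\xi\ne0$,
\[
(1+D(b))\nm\xi\le\mu_\xi'(b+)\le\liminf_{n\to\infty}\frac{\Lmin^{(b)}_{0,x_n}}n
\le\limsup_{n\to\infty}\frac{\Lmax^{(b)}_{0,x_n}}n\le\mu_\xi'(b-)\le\frac{M\nm\xi}{\e_0+\min(b+r_0,0)}.
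\]
\item[(ii)] There is a deterministic $\delta>0$ such that, almost surely, $\Lmin_{0,x}\ge(1+\delta)\nm x$ for all but finitely many $x\in\Z^d$.
\end{enumerate}
\end{theorem}

\subsection{Nondifferentiability}
The last two results are \cite[Theorems 2.6 and 2.7]{KRS}.

\begin{theorem}\label{thm:corner}
Assume \eqref{ass}. Suppose that zero is an atom of $t(e)$, or that $t(e)$ has atoms $0<r<s$ with $s/r$ rational. Then there are $D,\delta>0$ such that
\begin{equation}\label{gap}
\P\bigl\{\Lmax_{0,x}-\Lmin_{0,x}\ge D\nm x\bigr\}\ge\delta\qquad\text{for all large enough }\nm x.
\end{equation}
Moreover $\mu_\xi'(0-)-\mu_\xi'(0+)\ge D\nm\xi$ for all $\xi\ne0$.
\end{theorem}

\begin{theorem}\label{thm:dense}
Assume \eqref{ass} and suppose that $t(e)$ has at least two atoms. Then there is a countable dense set of $b\in[-r_0,\infty)$ for which the weights $t(e)+b$ satisfy \eqref{gap}, with constants depending on $b$. At each such $b$, the function $\mu_\xi$ is nondifferentiable for every $\xi\ne0$.
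\end{theorem}

\section{The modification argument}\label{sec:mod}

\subsection{Forks}
Fix positive integers $k$ and $\ell$. Let $p\in\Z^d$, and let $\mathbf u\perp\mathbf u'$ be unit lattice vectors. A \emph{fork} consists of two paths from $p$ to $q=p+k\mathbf u$:
\begin{itemize}
\item the \emph{chord}, which makes $k$ steps $\mathbf u$;
\item the \emph{detour}, which makes $\ell$ steps $\mathbf u'$, then $k$ steps $\mathbf u$, then $\ell$ steps $-\mathbf u'$.
\end{itemize}
A self-avoiding path \emph{takes} the fork if it contains the detour, or if it contains the chord and no interior vertex of the detour. The direction of travel is ignored.

Fix also a number $s>r_0$ and Borel sets $I^+$ and $I^{++}$. Suppose that $t(e)$ lies in each of $[s,\infty)$, $I^+$ and $I^{++}$ with positive probability, and that
\begin{equation}\label{forkass}
I^{++}\subset\Bigl[0,\frac{ks}{k+2\ell}\Bigr],\qquad\text{and}\qquad I^+\subset[s,\infty)\ \text{ unless }k=1.
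\end{equation}
A fork is \emph{tuned} if the weights on its chord lie in $I^+$ and those on its detour lie in $I^{++}$. Let $X_x$ be the largest integer $n$ such that every geodesic from $0$ to $x$ takes $n$ pairwise vertex-disjoint tuned forks.

\begin{theorem}\label{thm:fork}
Assume \eqref{ass} and \eqref{forkass}. There is a $c>0$ such that $\P\{X_x\ge c\nm x\}\ge c$ for all large enough $\nm x$.
\end{theorem}

\subsection{Good balls}
Fix an integer $J\ge\max(4,48M/\e_0)$, which will be the number of forks we plant. Put
\[
\theta=\min\Bigl(1,\frac{\e_0}{4(J+3)}\Bigr),\qquad \kappa=1+\frac{4M+1}{\e_0},\qquad H=Jks+1,
\]
and fix an integer $n_0>H/(s-r_0)$. The scale $N$ is chosen after all these constants.

Let $B_z=\{y\in\Z^d:\nm{y-z}\le2N\}$. Call $z$ \emph{good} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] Every self-avoiding path of length $N$ that starts in $B_z$ has passage time at least $(r_0+\e_0)N$.
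\item[(G2)] Any $y,y'\in B_z$ are joined by a path of length at most $\kappa N$ and passage time at most $M\nm{y-y'}+\theta N$.
\end{enumerate}
The bound on the length in (G2) serves only to make goodness a local property. The next lemma is proved in Appendix \ref{app:pei}.

\begin{lemma}\label{lem:pei}
Let $N$ be a large enough multiple of $d$, and let $\nm x\ge N$. With probability at least $1/2$, every path from $0$ to $x$ passes within distance $N$ of at least $\nm x/(4N)$ good vertices.
\end{lemma}

\subsection{Planting a fast path}
For a fixed $x$ define the events
\begin{align*}
\Lambda_z&=\{z\text{ is good, }0,x\notin B_z,\text{ and some geodesic from $0$ to $x$ passes within distance $N$ of $z$}\},\\
\Psi_z&=\{\text{every geodesic from $0$ to $x$ takes a tuned fork contained in }B_z\}.
\end{align*}
A \emph{prescription} is a set $S$ of edges in $B_z$ together with a choice, for each $e\in S$, of one of the four sets
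\[
I^+,\qquad I^{++},\qquad [r_0,r_0+1/(4N)],\qquad [s,\infty).
\]

\begin{lemma}\label{lem:plant}
The following holds for all large enough $N$, uniformly in $x$ and $z$. For every $\w\in\Lambda_z$ there is a prescription such that $\w^*\in\Psi_z$ whenever $\w^*$ agrees with $\w$ off $S$ and has weights in the prescribed sets on $S$.
\end{lemma}

\begin{figure}[t]
\begin{tikzpicture}[scale=0.7,font=\small]
\draw[gray] (-4,0)--(0,4)--(4,0)--(0,-4)--cycle;
\draw[very thick] (-3.5,0.5)--(-2.85,0.5)--(-2.85,0.2)--(-2.4,0.2)--(-2.4,0.5)
 --(-1.1,0.5)--(-1.1,0.2)--(-0.65,0.2)--(-0.65,0.5)
 --(0.28,0.5)--(0.28,0.2)--(0.72,0.2)--(0.72,0.5)
 --(1,0.5)--(1,1.9)--(0.7,1.9)--(0.7,2.35)--(1,2.35)--(1,3);
\draw[densely dotted,thick] (-2.85,0.5)--(-2.4,0.5) (-1.1,0.5)--(-0.65,0.5)
 (0.28,0.5)--(0.72,0.5) (1,1.9)--(1,2.35);
\draw (-5.5,1.2) node[left]{$0$} to[out=0,in=160] (-3.5,0.5);
\draw (1,3) to[out=50,in=180] (4,3.6) node[right]{$x$};
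\fill (-3.5,0.5) circle(2.5pt) node[above]{$u$};
\fill (1,3) circle(2.5pt) node[right=3pt]{$v$};
\fill (0,0) circle(2pt) node[below]{$z$};
\node at (-1.6,1) {$\sigma$};
\node at (0,-2) {weights $\ge s$};
\end{tikzpicture}
\caption{The ball $B_z$ after the modification. The path $\sigma$ is thick and the chords are dotted.}
\label{fig}
\end{figure}

\begin{proof}
Stars mark quantities computed in $\w^*$. Figure \ref{fig} shows the construction.

\medskip\noindent\textbf{Step 1. The path.}
Let $\gamma$ be a geodesic as in the definition of $\Lambda_z$. Let $u$ and $v$ be its first and last vertices in $B_z$, and put $m=\nm{u-v}\le4N$. After $\gamma$ comes within distance $N$ of $z$, its next $N$ steps stay in $B_z$. So (G1) gives
\begin{equation}\label{old}
T_{u,v}=T(\gamma_{u,v})\ge r_0m+\e_0N.
\end{equation}
Comparing with (G2) gives $m\ge\e_0N/(2M)$.

Let $w$ be the coordinatewise median of $u$, $v$ and $z$. Go from $u$ to $w$ and then from $w$ to $v$, adjusting one coordinate at a time. This is an $\ell^1$-path $\sigma^0$ with at most $2d$ straight pieces. Each step before $w$ moves toward $z$, and each step after $w$ moves away from $z$. Since $\nm{u-z}=\nm{v-z}=2N$, the $i$th vertex of $\sigma^0$ is at distance $2N-\min(i,m-i)$ from $z$.

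Cut $\sigma^0$ into $J$ consecutive \emph{sections} whose lengths differ by at most one. For large $N$, each section contains a straight segment of length $k+2(n_0+2\ell J)$. Make the middle $k$ edges of this segment the chord of a fork. Call the two remaining parts, each of length $n_0+2\ell J$, the \emph{margins} of the fork.

Let $\sigma$ be $\sigma^0$ with all $J$ chords replaced by their detours. Write $\sigma^1,\dots,\sigma^J$ for its sections, and $p_j,q_j$ for the endpoints of the $j$th fork. Since $\sigma^0$ is an $\ell^1$-path and the margins are longer than $2\ell$, the forks are disjoint and each detour meets $\sigma^0$ only at its endpoints. Thus $\sigma$ is self-avoiding.

Call a vertex $y$ \emph{deep} if $\nm{y-z}\le2N-n_0$. Because of the margins, all vertices of $\sigma$ from $p_1$ to $q_J$ are deep. In particular $\sigma$ and the chords lie in $B_z$.

\medskip\noindent\textbf{Step 2. The weights.}
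Prescribe $I^+$ on the chords, $I^{++}$ on the detours, and $[r_0,r_0+1/(4N)]$ on the rest of $\sigma$. Take $N$ so large that $r_0+1/(4N)<s$. Among the remaining edges in $B_z$, prescribe $[s,\infty)$ on those with $t(e)<s$ and leave the others alone. Thus $t^*(e)\ge t(e)$ for every edge off $\sigma$ and the chords.

By \eqref{forkass} a detour costs at most $ks$, so $T^*(\sigma)\le r_0m+H$. The weights on $\gamma_{0,u}$ and $\gamma_{v,x}$ are unchanged. Hence \eqref{old} gives
\begin{equation}\label{gain}
T^*_{0,x}\le T_{0,x}-\e_0N+H.
\end{equation}
For vertices $y,y'$ of $\sigma$, the part of $\sigma$ outside $\sigma_{y,y'}$ has at least $m-\nm{y-y'}$ edges, each of weight at least $r_0$. Since $|\sigma|=m+2\ell J$, it follows that
\begin{equation}\label{sub}
|\sigma_{y,y'}|\le\nm{y-y'}+2\ell J\qquad\text{and}\qquad T^*(\sigma_{y,y'})\le r_0\nm{y-y'}+H.
\end{equation}

We also claim that for $y,y'\in\sigma$ with $0<\nm{y-y'}<n_0$,
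\begin{equation}\label{local}
T^*(\sigma_{y,y'})\le s\nm{y-y'},\quad\text{with strict inequality unless $\{y,y'\}=\{p_j,q_j\}$ for some $j$.}
\end{equation}
If $\sigma_{y,y'}$ has no detour edge, it is an $\ell^1$-path with weights below $s$, and the claim is clear. Otherwise, by \eqref{sub}, it consists of an arc of one detour and possibly parts of the two margins. The distance $\nm{y-y'}$ is additive over these pieces, and the margins have weights below $s$. So it suffices to treat the arc. Either the arc is an $\ell^1$-path, or its endpoints are at least $k$ apart. In both cases its length is at most $(k+2\ell)/k$ times the distance between its endpoints, with equality only for the whole detour. Now \eqref{forkass} gives \eqref{local}.

\medskip
From now on, let $\pi$ be any $\w^*$-geodesic from $0$ to $x$.

\medskip\noindent\textbf{Step 3. The geodesic sticks to $\sigma$.}
\emph{Let $y$ and $y'$ be consecutive visits of $\pi$ to $\sigma$, in either order, and let $y$ be deep. Then $\rho=\pi_{y,y'}$ is an edge of $\sigma$ or a chord.}

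If $\rho$ contains an edge of $\sigma$, or a chord consisting of one edge, then it equals that edge. Otherwise, by \eqref{forkass} and Step 2, all edges of $\rho$ in $B_z$ have weight at least $s$. Since $\rho$ is a geodesic, \eqref{sub} gives $T^*(\rho)\le r_0|\rho|+H$. So at most $H/(s-r_0)<n_0$ of its edges lie in $B_z$. As $y$ is deep, it follows that $|\rho|<n_0$ and that all of $\rho$ lies in $B_z$. Therefore, by \eqref{local},
\[
s|\rho|\le T^*(\rho)\le T^*(\sigma_{y,y'})\le s\nm{y-y'}\le s|\rho|.
\]
Equality holds throughout. Hence $\rho$ is an $\ell^1$-path between the endpoints of a fork, which means that it is the chord.

\medskip\noindent\textbf{Step 4. The geodesic uses edges from at least four sections.}
Suppose it does not. Let $\mathcal A$ consist of the $J$ chords and the at most three sections in which $\pi$ has an edge. Let $f(y)=T_{0,y}$, computed in the \emph{old} environment. To each edge $\{y,y'\}$ of $\pi$ attach the closed interval with endpoints $f(y)$ and $f(y')$. These intervals cover $[0,T_{0,x}]$.

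If $e$ belongs to no member of $\mathcal A$, its interval has length at most $t(e)\le t^*(e)$. The intervals of the edges of $A\in\mathcal A$ all lie in $[\min_Af,\max_Af]$, whose length is at most $M|A|+\theta N$ by (G2). A section has at most $4N/J+1+2\ell$ edges. Hence
\[
T_{0,x}\le T^*(\pi)+3M\Bigl(\frac{4N}J+1+2\ell\Bigr)+JMk+(J+3)\theta N\le T^*_{0,x}+\frac{\e_0N}2+C,
\]
where $C$ does not depend on $N$. For large $N$ this contradicts \eqref{gain}.

\medskip\noindent\textbf{Step 5. The geodesic takes a fork.}
By Step 4, $\pi$ meets a section $\sigma^j$ with $1<j<J$, and also a section $\sigma^i$ with $|i-j|\ge2$. Follow $\pi$ from the former to the latter. The stretch of $\sigma$ from $p_{j-1}$ to $q_{j+1}$ is deep and does not meet $\sigma^i$. By Step 3, $\pi$ moves along edges of $\sigma$ and whole chords until it leaves this stretch at one end. Being self-avoiding, it has then traversed the chord or the detour of fork $j-1$ or $j+1$, together with the adjacent edge of each margin.

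It remains to check that if $\pi$ traversed the chord, then it avoids the interior of the detour. If not, follow $\pi$ from such an interior vertex toward the chord. By Step 3 it moves along the detour to an endpoint of the fork. That endpoint then lies on three edges of $\pi$, which is impossible. So $\pi$ takes this fork, and the fork is tuned.
\end{proof}

\subsection{Counting the forks}

\begin{proof}[Proof of Theorem \ref{thm:fork}]
Fix $N$ so that Lemmas \ref{lem:pei} and \ref{lem:plant} apply. The constants $c_i>0$ below do not depend on $x$ or $z$.

There are boundedly many prescriptions. So Lemma \ref{lem:plant} yields one and the same prescription on an event $\Lambda'\subset\Lambda_z$ with $\P(\Lambda')\ge c_1\P(\Lambda_z)$. Obtain $\w^*$ from $\w$ by resampling independently the weights on the deterministic edge set $S$ of this prescription. Then $\w^*$ has the law of $\w$. Independently of $\w$, the new weights fall in the prescribed sets with probability at least $c_2$. Thus $\P(\Psi_z)\ge c_1c_2\P(\Lambda_z)$.

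Only boundedly many balls $B_z$ contain $0$ or $x$, so Lemma \ref{lem:pei} gives $\sum_z\P(\Lambda_z)\ge c_3\nm x$ for large $\nm x$. Each ball meets at most $(8N+1)^d$ balls, itself included. Hence
\[
\E[X_x]\ge(8N+1)^{-d}\sum_z\P(\Psi_z)\ge c_4\nm x.
\]
On the other hand, $X_x\le\Lmin_{0,x}\le R_0+T_{0,x}/\e_0$. By subadditivity, the $L^2$ norm of $T_{0,x}$ is at most $\nm x$ times that of the passage time between two neighbors, which is finite. So $\E[X_x^2]\le C\nm x^2$, and the Paley--Zygmund inequality completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Two observations are used repeatedly. First, if $\gamma$ is a geodesic for $T^{(b)}_{0,x}$, then
\begin{equation}\label{tangent}
T^{(b+h)}_{0,x}\le T^{(b)}_{0,x}+h|\gamma|\qquad\text{for all }h\in\R.
\end{equation}
Second, suppose an inequality between passage times from $0$ to $x_n$ holds with probability at least $c>0$ for each large $n$. Then with probability at least $c$ it holds for infinitely many $n$. So it passes to the deterministic limits of Proposition \ref{prop:lim}.

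\subsection{Strict concavity and geodesic length}

\begin{lemma}\label{lem:mid}
For $a\ge-r_0$ and $h>0$ there is a $D>0$ such that, for all $\xi$,
\[
\mu_\xi(a)+\mu_\xi(a+2h)\le2\mu_\xi(a+h)-D\nm\xi.
\]
\end{lemma}

\begin{proof}
After shifting the weights we may assume that $a+h=0$. By \eqref{ass}, the support of $t(e)$ contains a point $r_1>r_0$. Choose $k$ and $\ell$ with $r_0<k(r_1-r_0)/(2\ell)<r_0+h$. Then for small enough $\eta>0$,
\[
(k+2\ell)(r_0+\eta)<k(r_1-\eta)\qquad\text{and}\qquad\beta=(k+2\ell)(r_0+h)-k(r_1+\eta+h)>0.
\]
Apply Theorem \ref{thm:fork} with $s=r_1-\eta$, $I^+=[r_1-\eta,r_1+\eta]$ and $I^{++}=[r_0,r_0+\eta]$.

In a tuned fork the detour is strictly faster than the chord. So a geodesic $\gamma$ from $0$ to $x$ contains $X_x$ disjoint tuned detours. After the shift by $h$, each chord is faster than its detour by at least $\beta$. Replacing these detours by their chords gives
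\[
T^{(h)}_{0,x}\le T_{0,x}+h|\gamma|-\beta X_x.
\]
Add $T^{(-h)}_{0,x}\le T_{0,x}-h|\gamma|$ from \eqref{tangent} and pass to the limit. The lemma follows with $D=\beta c$.
\end{proof}

When $r_0=0$ we also need to lengthen a geodesic at little cost. For an atom at zero, the idea of starting from a shortest geodesic is taken from \cite[Section 6]{KRS}.

\begin{lemma}\label{lem:zero}
Suppose $r_0=0$. Let $\eta=0$ if zero is an atom, and let $\eta>0$ be arbitrary otherwise. There is a $c>0$ such that, for large $\nm x$, the following holds with probability at least $c$. There are an integer $X\ge c\nm x$ and a self-avoiding path $\hat\gamma$ from $0$ to $x$ with
\[
|\hat\gamma|=\Lmin_{0,x}+2X\qquad\text{and}\qquad T(\hat\gamma)\le T_{0,x}+\eta X.
\]
\end{lemma}

\begin{proof}
Choose $s>0$ with $\P\{t(e)\ge s\}>0$. Let $r=0$ if zero is an atom. Otherwise let $r$ be a point of the support with $0<r\le\min(s,\eta)/6$. Apply Theorem \ref{thm:fork} with $k=\ell=1$ and $I^+=I^{++}=[3r/4,2r]$.

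In a tuned fork the chord is a single edge and is no slower than the detour. So a geodesic of minimal length contains no tuned detour. It therefore contains the chords of $X_x$ disjoint tuned forks and avoids the interiors of their detours. Replace these chords by the detours. The path stays self-avoiding, and each replacement adds two edges and at most $6r\le\eta$ to the passage time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
The function $b\mapsto T^{(b)}_{0,x}-b\nm x$ is an infimum of nondecreasing affine functions. Hence
\begin{equation}\label{soft}
b\mapsto\mu_\xi(b)-b\nm\xi\ \text{ is finite, concave and nondecreasing.}
\end{equation}
This gives (i).

If $-r_0\le a<b$ and $\mu_\xi'(a+)=\mu_\xi'(b-)$, then $\mu_\xi$ is affine on $[a,b]$. This contradicts Lemma \ref{lem:mid}, so the first claim of (ii) holds.

For the second claim, shift the weights so that $r_0=0$, and let $b=-h$ with $0<h<\e_0$. Use Lemma \ref{lem:zero} with $\eta\le h$. With probability at least $c$,
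\[
T^{(-h)}_{0,x}\le T(\hat\gamma)-h|\hat\gamma|\le T_{0,x}-h\Lmin_{0,x}-hc\nm x.
\]
By \eqref{tangent}, $\Lmin_{0,x}\ge(T^{(h')}_{0,x}-T_{0,x})/h'$ for every $h'>0$. Substitute this, pass to the limit, and then let $h'\downarrow0$. Together with concavity this gives
\[
\mu_\xi'((-h)+)\ge\frac{\mu_\xi(0)-\mu_\xi(-h)}h\ge\mu_\xi'(0+)+c\nm\xi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Let $b\ge-r_0$. Concavity, Lemma \ref{lem:mid} and \eqref{soft} give a $D_b>0$ such that, for all $\xi$,
\begin{equation}\label{slope}
\mu_\xi'(b+)\ge\mu_\xi(b+1)-\mu_\xi(b)\ge\mu_\xi(b+2)-\mu_\xi(b+1)+D_b\nm\xi\ge(1+D_b)\nm\xi.
\end{equation}
The function $D(b)=\inf_{\nm\xi=1}\mu_\xi'(b+)-1$ is nonincreasing, so it is positive for all $b>-r_0-\e_0$. By homogeneity in $\xi$, this is the first inequality of (i).

The middle inequalities are the classical ones of \cite{HW}. By \eqref{tangent}, for small $h>0$,
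\[
h^{-1}\bigl(T^{(b+h)}_{0,x}-T^{(b)}_{0,x}\bigr)\le\Lmin^{(b)}_{0,x}\le\Lmax^{(b)}_{0,x}\le h^{-1}\bigl(T^{(b)}_{0,x}-T^{(b-h)}_{0,x}\bigr).
\]
Put $x=x_n$, divide by $n$, let $n\to\infty$, and then let $h\downarrow0$.

For the last inequality put $a=\min(b,-r_0)\le0$. Since $\mu_\xi$ is concave and nonnegative,
\[
\mu_\xi'(b-)\le\mu_\xi'(a-)\le\frac{\mu_\xi(a)}{a+r_0+\e_0}\le\frac{M\nm\xi}{a+r_0+\e_0}.
\]

For (ii), use \eqref{tangent}, the Cox--Durrett theorem for the shifts $0$ and $1$, and \eqref{slope}. Almost surely,
\[
\Lmin_{0,x}\ge T^{(1)}_{0,x}-T_{0,x}=\mu_x(1)-\mu_x(0)+o(\nm x)\ge(1+D_0)\nm x+o(\nm x).\qedhere
\]
\end{proof}

\subsection{Nondifferentiability}

\begin{proof}[Proof of Theorem \ref{thm:corner}]
If zero is an atom, the path $\hat\gamma$ of Lemma \ref{lem:zero} is a geodesic, and \eqref{gap} follows.

Otherwise all weights are almost surely positive. Choose positive integers $k,\ell$ with $(k+2\ell)r=ks$, and apply Theorem \ref{thm:fork} with $I^+=\{s\}$ and $I^{++}=\{r\}$. The two branches of a tuned fork have the same passage time. Take a geodesic and $X_x$ disjoint tuned forks on it. Route it once through all the chords and once through all the detours. Both paths have passage time $T_{0,x}$. Both are self-avoiding, since erasing a loop would make them faster. Their lengths differ by $2\ell X_x$, which proves \eqref{gap}.

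In either case, \eqref{tangent} gives
\[
T^{(h)}_{0,x}+T^{(-h)}_{0,x}\le2T_{0,x}-h\bigl(\Lmax_{0,x}-\Lmin_{0,x}\bigr).
\]
By \eqref{gap}, it follows that $\mu_\xi(h)+\mu_\xi(-h)\le2\mu_\xi(0)-hD\nm\xi$ for $0<h<\e_0$. Divide by $h$ and let $h\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $r<s$ be atoms. The map $b\mapsto(s+b)/(r+b)$ is continuous and strictly decreasing on $(-r_0,\infty)$. So it takes rational values on a countable dense set. For each $b$ in this set, apply Theorem \ref{thm:corner} to the weights $t(e)+b$.
\end{proof}

\appendix

\section{The shape function for slightly negative weights}\label{app:neg}

The correction that restores subadditivity below comes from \cite{SW} and is also used in \cite[Appendix A]{KRS}. The passage from rational directions to all directions is the usual one \cite[Section 2.3]{ADH}.

\begin{proof}[Proof of Proposition \ref{prop:lim}]
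Fix $b\in(-r_0-\e_0,-r_0)$ and put $A_y=\e_0R_y$. Every self-avoiding path $\pi$ with an endpoint at $y$ has $T^{(b)}(\pi)\ge-A_y$. By the Borel--Cantelli lemma, $A_y=o(\nm y)$ almost surely.

Take self-avoiding paths from $x$ to $y$ and from $y$ to $z$. Follow the first until it meets the second, and then follow the second to $z$. The result is self-avoiding, and the two discarded pieces have an endpoint at $y$. Hence $T^{(b)}_{x,z}\le T^{(b)}_{x,y}+T^{(b)}_{y,z}+2A_y$. So
\[
\tau(x,y)=T^{(b)}_{x,y}+A_x+A_y
\]
is nonnegative, symmetric and stationary, and it satisfies the triangle inequality. It is integrable because $\tau(x,y)\le T_{x,y}+A_x+A_y$. By Kingman's theorem, for each $y\in\Z^d\setminus\{0\}$, the ratio $\tau(0,iy)/i$ converges almost surely to a constant $g(y)\ge0$.

Choose $K$ with $\P\{K_0\le K\}>0$. By the ergodic theorem, almost surely, for every $y\ne0$ the positive integers $i$ with $K_{iy}\le K$ have a positive asymptotic density. Now let $x_n/n\to\xi$, and let $\zeta=y/m$ be a nonzero rational vector. We can choose multiples $y_n$ of $y$ with $K_{y_n}\le K$ and $y_n/n\to\zeta$. Then
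\[
|\tau(0,x_n)-\tau(0,y_n)|\le\tau(y_n,x_n)\le M\nm{x_n-y_n}+o(n).
\]
So every limit point of $\tau(0,x_n)/n$ lies within $M\nm{\xi-\zeta}$ of $g(y)/m$. Letting $\zeta\to\xi$ shows that $\tau(0,x_n)/n$ converges to a nonnegative constant that depends only on $\xi$. The sequence $T^{(b)}_{0,x_n}/n$ has the same limit.

Together with the Cox--Durrett theorem, this proves the proposition for each fixed $b>-r_0-\e_0$. The function $\mu_\xi$ is concave, being a limit of concave functions, and hence continuous. Since $T^{(b)}_{0,x}$ is monotone in $b$, convergence for all rational $b$ implies convergence for all $b$.
\end{proof}

\section{The Peierls estimate}\label{app:pei}

\begin{proof}[Proof of Lemma \ref{lem:pei}]
We first show that the probability $\beta_N$ that a given $z$ is not good tends to zero. Let $\eta=\theta/(2M+2)$. For large $N$, choose a set $W$ of vertices, of size bounded independently of $N$, such that every point of $B_z$ is within distance $\eta N$ of $W$. With probability tending to one, $R_w<N$ for all $w\in B_z$ and $K_w\le\eta N$ for all $w\in W$.

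On this event (G1) holds. Given $y,y'\in B_z$, pick $w\in W$ within distance $\eta N$ of $y$. Then
\[
T_{y,y'}\le T_{w,y}+T_{w,y'}\le M\nm{y-y'}+\theta N\le(4M+1)N.
\]
A geodesic from $y$ to $y'$ has length at most $R_y+T_{y,y'}/\e_0\le\kappa N$. So (G2) holds as well.

Whether $z$ is good depends only on the edges within distance $(\kappa+2)N$ of $z$. So the grid $(N/d)\Z^d$ splits into $Q$ classes, with $Q$ independent of $N$, such that within each class the events $\{z\text{ is good}\}$ are independent.

Tile $\Z^d$ by the cubes $z+[0,N/d)^d$ with $z$ in this grid. Each cube lies within distance $N$ of its corner $z$. Put $j=\lfloor\nm x/N\rfloor\ge1$. After loop erasure, the cubes visited by a path from $0$ to $x$ contain a chain of $j$ distinct cubes that starts at the cube of the origin, with consecutive cubes sharing a face. There are at most $(2d)^j$ such chains, and each has $2^j$ subsets. Any $j/2$ corners include at least $j/(2Q)$ from one class.

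Hence the probability that some chain has at least $j/2$ corners that are not good is at most $(4d)^j\beta_N^{j/(2Q)}$. For large $N$ this is at most $2^{-j}\le1/2$. On the complementary event, every path from $0$ to $x$ passes within distance $N$ of at least $j/2\ge\nm x/(4N)$ good vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} A.~Auffinger, M.~Damron and J.~Hanson, \emph{50 years of first-passage percolation}, University Lecture Series 68, Amer. Math. Soc., 2017.

\bibitem{Bat} E.~Bates, \emph{Empirical measures, geodesic lengths, and a variational formula in first-passage percolation}, arXiv:2006.12580.

\bibitem{BK} J.~van den Berg and H.~Kesten, \emph{Inequalities for the time constant in first-passage percolation}, Ann. Appl. Probab. 3 (1993), 56--80.

\bibitem{CD} J.~T.~Cox and R.~Durrett, \emph{Some limit theorems for percolation processes with necessary and sufficient conditions}, Ann. Probab. 9 (1981), 583--603.

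\bibitem{HW} J.~M.~Hammersley and D.~J.~A.~Welsh, \emph{First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory}, in Bernoulli, Bayes, Laplace Anniversary Volume, Springer, 1965, 61--110.

\bibitem{J1} A.~Jacquet, \emph{Geodesics in first-passage percolation cross any pattern}, arXiv:2204.02021.

\bibitem{J2} A.~Jacquet, \emph{Geodesics cross any pattern in first-passage percolation without any moment assumption and with possibly infinite passage times}, arXiv:2310.04091.

\bibitem{J3} A.~Jacquet, \emph{Strict inequality between the time constants of first-passage percolation and directed first-passage percolation}, arXiv:2412.20779.

\bibitem{K80} H.~Kesten, \emph{On the time constant and path length of first-passage percolation}, Adv. in Appl. Probab. 12 (1980), 848--863.

\bibitem{K86} H.~Kesten, \emph{Aspects of first passage percolation}, in \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV, Lecture Notes in Math. 1180, Springer, 1986, 125--264.

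\bibitem{KRS} A.~Krishnan, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, \emph{Geodesic length and shifted weights in first-passage percolation}, Comm. Amer. Math. Soc. 3 (2023), 209--289; arXiv:2101.12324.

\bibitem{Nak} S.~Nakajima, \emph{On properties of optimal paths in first-passage percolation}, arXiv:1709.03647.

\bibitem{SW} R.~T.~Smythe and J.~C.~Wierman, \emph{First-passage percolation on the square lattice}, Lecture Notes in Math. 671, Springer, 1978.

\bibitem{SZ} J.~M.~Steele and Y.~Zhang, \emph{Nondifferentiability of the time constants of first-passage percolation}, Ann. Probab. 31 (2003), 1028--1051.

\end{thebibliography}

\end{document}
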